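# The spectrum of the Hardy kernel matrices $K_\alpha$ from one product of $2\times2$ matrices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $\alpha>0$ and let $K=K_\alpha$ be the operator on $\ell^2(\mathbb N)$ with matrix
$$K_{nm}=\frac{(nm)^{\alpha-1/2}}{\max(n,m)^{2\alpha}},\qquad n,m\ge1 .$$
We give a short proof of the main theorem (Theorem A) of Brevig, Perfekt and Pushnitski [1].

**Theorem.** *The absolutely continuous spectrum of $K$ is $[0,2/\alpha]$, with multiplicity one. The singular continuous spectrum is empty. There are finitely many eigenvalues (possibly none), all simple and all in $(2/\alpha,\infty)$.*

### Previous results

The proof in [1] has four ingredients:

1. the identification of $K^{-1}$ with an unbounded Jacobi matrix, whose self-adjointness comes from limit point theory;
2. approximate eigenvectors of arbitrarily high order, built inductively with control of the poles of their coefficients, then corrected by a Volterra equation in weighted spaces;
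3. the subordinacy theory of Gilbert and Pearson, in the version of Khan and Pearson [2];
4. a result of Wong and Li [3], which supplies a second, logarithmic solution at the endpoint $2/\alpha$.

For $\alpha=1/2$ the operator can be diagonalised by special functions [1, 4]. According to [1], Štampach observed that this is also possible for $\alpha=1$. For general $\alpha$, the proof in [1] is the simplest one I know, although I could not search the literature.

### What is new

The proof below covers every $\alpha>0$ and needs none of these four ingredients. Its only asymptotic step is the convergence of one product of $2\times2$ matrices, which follows from a first-order Taylor expansion and a telescoping sum. The product gives a formula for the spectral measure. A single determinant identity then shows both that the density is positive and that $2/\alpha$ is not an eigenvalue. We also obtain the formula (8) for the density, which is not in [1].

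Several ideas are borrowed. Our recurrence is a first-order form of the one in [1]. The parameter $s$, and the use of analyticity in $s$ to get finitely many eigenvalues, also come from [1]. Rewriting a kernel of this type as a first-order system is standard (see [5]). So is reading a spectral measure from a Jost solution (see [6] for Jacobi matrices). Lemma 2 is in the spirit of the discrete Levinson theorem [7]. No result from these papers is used.

### Standard facts used

- **Schur's test.** A symmetric matrix with nonnegative entries is bounded on $\ell^2$ if $\sum_m K_{nm}h_m\le Ch_n$ for some positive sequence $h$ and all $n$.
- **The spectral theorem.** A bounded self-adjoint operator with a cyclic vector is unitarily equivalent to multiplication by $\lambda$ on $L^2(\mu)$, where $\mu$ is the spectral measure of that vector.
- **Stieltjes inversion.** Let $\nu$ be a finite positive measure on $\mathbb R$ and $M(z)=\int(E-z)^{-1}d\nu(E)$. If $\operatorname{Im}M(E+i\varepsilon)\to f(E)$ locally uniformly on an open set $U\subset\mathbb R$ as $\varepsilon\downarrow0$, then $d\nu=\pi^{-1}f\,dE$ on $U$.

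## 2. A cyclic vector

Written out, the definition of $K$ is
$$\sqrt n\,(Kx)_n=n^{-\alpha}\sum_{m<n}m^{\alpha-1/2}x_m+n^{\alpha}\sum_{m\ge n}m^{-\alpha-1/2}x_m. \tag{1}$$
Let $\delta=(1,0,0,\dots)$, so that $(K\delta)_n=n^{-\alpha-1/2}$.

**Lemma 1.** *The operator $K$ is bounded, nonnegative and injective, and $\delta$ is a cyclic vector.*

*Proof.* For $x_m=m^{-1/2}$, comparison with integrals bounds the right side of (1) by $1/\alpha+1/n+1/\alpha$. So $K$ is bounded by Schur's test. It is nonnegative because it is the Gram matrix of the functions $n^{-\alpha-1/2}\mathbf 1_{[0,n^{2\alpha}]}$ in $L^2(\mathbb R)$.

Let $H=\{K^j\delta:j\ge1\}^\perp$. This closed $K$-invariant subspace contains $\ker K$, so both remaining claims follow if $H=\{0\}$. Every $x\in H$ is orthogonal to $K\delta$, that is, $\sum_m m^{-\alpha-1/2}x_m=0$. Hence (1) becomes
$$(Kx)_n=\sum_{m<n}\frac{(m/n)^\alpha-(n/m)^\alpha}{\sqrt{nm}}\,x_m,\qquad x\in H .$$
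All the coefficients in this sum are nonzero. So, on $H$, applying $K$ moves the position of the first nonzero entry exactly one step to the right.

For each $k\ge1$, the self-adjoint operator $K^k|_H$ is therefore injective, and so its range is dense in $H$. Every vector in that range has its first $k$ entries equal to zero, so the same is true of every vector in $H$. Since $k$ is arbitrary, $H=\{0\}$. ∎

Let $\mu$ be the spectral measure of $K$ for $\delta$. By Lemma 1, it is carried by $(0,\|K\|]$. Let $\nu$ be its image under $\lambda\mapsto E=1/\lambda$. Then $\nu$ is a probability measure on $(0,\infty)$, and
$$M(z):=\int\frac{d\nu(E)}{E-z}=\int\frac{\lambda\,d\mu(\lambda)}{1-z\lambda}=\big\langle (I-zK)^{-1}K\delta,\delta\big\rangle,\qquad \operatorname{Im}z>0. \tag{2}$$
We shall compute $M$.

## 3. The matrix product

For $s\in\mathbb C$ put
$$z=\frac{\alpha^2-s^2}{2\alpha},\qquad 
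T_n=\begin{pmatrix}(1+\frac1n)^{-\alpha}&0\\0&(1+\frac1n)^{\alpha}\end{pmatrix}
\begin{pmatrix}1+\frac zn&\frac zn\\-\frac zn&1-\frac zn\end{pmatrix}.$$
This matrix describes how the two terms on the right of (1) change from $n$ to $n+1$ when $x=zKx$. Note that $\det T_n=1$.

**Lemma 2.** *There are functions $p_n(s),q_n(s)$, $n\ge1$, analytic in $\Omega=\{\operatorname{Re}s>-1/8\}$ and real for real $s$, such that*
$$\binom{p_{n+1}}{q_{n+1}}=T_n\binom{p_n}{q_n},\qquad 
\lim_{n\to\infty}n^{s}\binom{p_n}{q_n}=\binom{\alpha+s}{\alpha-s}. \tag{3}$$

*Proof.* All estimates are uniform for $s$ in compact subsets of $\Omega$. We have
$$T_n^{-1}=I-\frac An+O(n^{-2}),\qquad A=\begin{pmatrix}z-\alpha&z\\-z&\alpha-z\end{pmatrix}.$$
Using $2\alpha z=\alpha^2-s^2$, one checks that
$$AP=P\begin{pmatrix}-s&-\frac14\\0&s\end{pmatrix},\qquad\text{where}\quad 
P=\begin{pmatrix}\alpha+s&\frac14\\ \alpha-s&-\frac14\end{pmatrix},\quad \det P=-\frac\alpha2 .$$
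Thus the matrices $B_n=(1+\frac1n)^{-s}P^{-1}T_n^{-1}P$ are entire in $s$, real for real $s$, and satisfy
$$B_n=\begin{pmatrix}1&\frac1{4n}\\0&1-\frac{2s}n\end{pmatrix}+O(n^{-2}). \tag{4}$$

Give $\mathbb C^2$ the $\ell^1$ norm, so that the norm of a matrix is its largest absolute column sum. Since $|1-2s/n|=1-2\operatorname{Re}s/n+O(n^{-2})$ and $-2\operatorname{Re}s<1/4$, we get $\|B_n\|\le1+\frac1{2n}+O(n^{-2})$. Consequently
$$\|B_n\cdots B_{N-1}\|\le C\,(N/n)^{1/2},\qquad N\ge n,$$
where the empty product is $I$.

Let $e=\binom10$. By (4), $B_Ne-e=O(N^{-2})$. So the terms of the telescoping series
$$u_n:=\lim_{N\to\infty}B_n\cdots B_N\,e=e+\sum_{N\ge n}B_n\cdots B_{N-1}(B_Ne-e)$$
are $O(n^{-1/2}N^{-3/2})$. Hence $u_n$ exists, is analytic in $\Omega$, is real for real $s$, and equals $e+O(1/n)$. By construction $u_n=B_nu_{n+1}$. Therefore $\binom{p_n}{q_n}=n^{-s}Pu_n$ satisfies (3). ∎

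Write $p=p_1$ and $q=q_1$. These functions have no common zero, because the limit in (3) is never the zero vector.

**Lemma 3.** *For real $t$,*
$$\operatorname{Im}\big(\overline{p(-it)}\,q(-it)\big)=2\alpha t. \tag{5}$$
*If $\operatorname{Re}s>0$ and $\operatorname{Im}z>0$, then $p(s)\ne0$ and*
$$M(z)=1+\frac{q(s)}{p(s)}. \tag{6}$$

*Proof.* The number $\operatorname{Im}(\overline{p_n}q_n)$ is the determinant whose columns are the real and imaginary parts of $\binom{p_n}{q_n}$. For $s=-it$, the matrices $T_n$ are real with determinant one, so this number does not depend on $n$. By (3), its limit is $\operatorname{Im}\big((\alpha+it)^2\big)=2\alpha t$. This proves (5).

Now let $\operatorname{Re}s>0$ and put $x_n=(p_n+q_n)/\sqrt n$. By (3), $x\in\ell^2$ and $q_n\to0$. The recurrence in (3) reads
$$\begin{aligned}(m+1)^\alpha p_{m+1}-m^\alpha p_m&=z\,m^{\alpha-1/2}x_m,\\ m^{-\alpha}q_m-(m+1)^{-\alpha}q_{m+1}&=z\,m^{-\alpha-1/2}x_m .\end{aligned}$$
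Summing the first line over $m<n$ and the second over $m\ge n$ gives
$$p_n=n^{-\alpha}p+z\,n^{-\alpha}\sum_{m<n}m^{\alpha-1/2}x_m,\qquad q_n=z\,n^\alpha\sum_{m\ge n}m^{-\alpha-1/2}x_m .$$
Adding these and using (1), we obtain
$$(I-zK)x=p\,K\delta. \tag{7}$$
If $\operatorname{Im}z>0$, apply $(I-zK)^{-1}$ and take the first coordinate. By (2), the result is $p+q=pM(z)$. Here $p\neq0$, since $p=0$ would force $q=0$. This proves (6). ∎

## 4. Proof of the theorem

For $\operatorname{Im}z\ge0$, let $s(z)$ be the square root of $\alpha^2-2\alpha z$ in the closed fourth quadrant. It is continuous in $z$, and $\operatorname{Re}s(z)>0$ when $\operatorname{Im}z>0$. By (6), $M$ extends continuously from the upper half-plane to the open set of real $E$ with $p(s(E))\ne0$. By Stieltjes inversion, $\nu$ is absolutely continuous on that set, with density $\pi^{-1}\operatorname{Im}(q/p)$ evaluated at $s(E)$. We split $(0,\infty)$ into three parts.

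**(a) $E>\alpha/2$.** Here $s(E)=-it$ with $t=\sqrt{2\alpha E-\alpha^2}>0$, and $p(-it)\neq0$ by (5). So $\nu$ is absolutely continuous on all of $(\alpha/2,\infty)$. By (5) again, its density is
$$\frac{d\nu}{dE}=\frac{2\alpha t}{\pi\,|p(-it)|^2}>0. \tag{8}$$

**(b) $0<E<\alpha/2$.** Here $s(E)\in(0,\alpha)$. The function $p$ is analytic in $\Omega$ and not identically zero, so it has finitely many zeros in the compact set $[0,\alpha]\subset\Omega$. At all other points of $(0,\alpha)$, the quotient $q/p$ is real, so the density is zero. Thus the restriction of $\nu$ to $(0,\alpha/2)$ consists of finitely many atoms.

**(c) $E=\alpha/2$.** By (5), $|p(-it)|\,|q(-it)|\ge2\alpha|t|$. Hence $p$ has at most a simple zero at $0$, and $q(s)/p(s)=O(1/|s|)$ as $s\to0$. Since $|s(\alpha/2+i\varepsilon)|=\sqrt{2\alpha\varepsilon}$, formula (6) gives
$$\nu(\{\alpha/2\})\le\int\frac{\varepsilon^2\,d\nu(E)}{(E-\alpha/2)^2+\varepsilon^2}=\varepsilon\operatorname{Im}M(\alpha/2+i\varepsilon)=O(\sqrt\varepsilon).$$
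Letting $\varepsilon\downarrow0$ shows that $\nu(\{\alpha/2\})=0$.

Return to $\lambda=1/E$, and recall that $\mu((-\infty,0])=0$. We have shown that $\mu$ is the sum of an absolutely continuous measure on $(0,2/\alpha)$ with strictly positive density and finitely many atoms in $(2/\alpha,\infty)$.

Since $\delta$ is cyclic, $K$ is unitarily equivalent to multiplication by $\lambda$ on $L^2(\mu)$. Its absolutely continuous spectrum is therefore $[0,2/\alpha]$ with multiplicity one, and it has no singular continuous spectrum. Its eigenvalues are the finitely many atoms of $\mu$, so they are simple and lie in $(2/\alpha,\infty)$. ∎

## References

These are cited for credit and comparison only. Items [5]–[7] are quoted from memory.

1. O. F. Brevig, K.-M. Perfekt and A. Pushnitski, *The spectrum of some Hardy kernel matrices*, arXiv, March 2020.
2. S. Khan and D. B. Pearson, *Subordinacy and spectral theory for infinite matrices*, Helv. Phys. Acta 65 (1992), 505–527.
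3. R. Wong and H. Li, *Asymptotic expansions for second-order linear difference equations*, J. Comput. Appl. Math. 41 (1992), 65–94.
4. F. Štampach, *The Hilbert $L$-matrix*, J. Funct. Anal. 282 (2022), 109401.
5. F. Gesztesy and K. A. Makarov, *(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited*, Integral Equations Operator Theory 47 (2003).
6. D. R. Yafaev, *Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials*, Bull. Math. Sci. 12 (2022).
7. Z. Benzaid and D. A. Lutz, *Asymptotic representation of solutions of perturbed systems of linear difference equations*, Stud. Appl. Math. 77 (1987).
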